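# Quasiregular cobordisms with distortion independent of the manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pankka and Wu proved that a compact oriented Riemannian $n$-manifold $M$ with boundary, $n\ge3$, maps quasiregularly onto a sphere with $p$ holes, with arbitrarily large degree and with distortion depending on $M$. We show that for $p=2$ the distortion can be bounded in terms of $n$ alone, and that for $p\ge3$ it cannot. For every $p$ it can be bounded in terms of any piece of $M$ that separates the $p$ parts of the boundary. Every sufficiently large degree occurs.

## 1. Results

Throughout, $n\ge3$ and $M$ is a compact connected oriented Riemannian $n$-manifold. Its boundary is partitioned into $p\ge2$ nonempty unions of components $\Sigma_1,\dots,\Sigma_p$. A continuous $W^{1,n}_{\rm loc}$ map is *$K$-quasiregular* if $\|Df\|^n\le KJ_f$ almost everywhere. A *$K$-cobordism map* is a continuous map
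$$f:M\to \mathbb S^n\setminus\operatorname{int}(B_1\cup\dots\cup B_p),\qquad f^{-1}(\partial B_i)=\Sigma_i,$$
which is $K$-quasiregular in the interior. Here the $B_i$ are disjoint closed round balls. A Lipschitz map is *$C$-BLD* if, almost everywhere, its Jacobian is positive and its singular values lie in $[1/C,C]$.

**Previous results.** The best result known to us is the quasiregular cobordism theorem of Pankka and Wu [PW]. It gives $K$-cobordism maps of arbitrarily large degree, with $K$ depending on $M$. Its proof builds on the Picard constructions of Rickman [R1] and Drasin–Pankka [DP]. The constants in the recent related paper [PW2] also depend on $M$.

The statement printed in [PW] fixes the balls before the degree. Theorem B(a) below shows that the balls must be allowed to depend on the degree, and we read [PW] in that way.

Without control of distortion, Berstein–Edmonds [BE] and Heinonen–Rickman [HR] extend prescribed boundary branched covers when $n=3$. Piergallini–Zuddas [PZ] obtain maps of degree at most five when $n=4$. In general dimension, the boundary values treated in [PW] are cubical Alexander maps expanded by simple covers.

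**New results.** A *core* of $M$ is a compact connected smooth $n$-submanifold $M_0\subset\operatorname{int}M$ such that no component of $M\setminus M_0$ meets two of the $\Sigma_i$. The complement of an open collar of $\partial M$ is always a core.

**Theorem A.** *Let $y_1,\dots,y_p\in\mathbb S^n$ be distinct. For every sufficiently large integer $d$ there are balls $B_i\ni y_i$ and a $K$-cobordism map of degree exactly $d$. The map and its boundary restriction are BLD. The constant $K$ can be chosen as follows.*

*(a) If $p=2$, then $K$ depends only on $n$.*

*(b) For any $p$ and any core $M_0$, $K$ depends only on the points $y_i$ and the Riemannian manifold $M_0$. It does not depend on the topology or geometry of $M\setminus M_0$.*

Part (a) allows any number of boundary components. Its restriction on $p$ is necessary.

**Theorem B.** *(a) For fixed $M$, $K$ and balls $B_i$, the degrees of $K$-cobordism maps are bounded.*

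*(b) For each $p\ge3$ there are mutually diffeomorphic manifolds $M_\ell$, $\ell\ge10$, on which every $K$-cobordism map satisfies $K\ge c(n,p)\,\ell^{(n-1)/n}$, whatever the degree and the balls.*

**Corollary C.** *Let $F_0,F_\infty$ be disjoint nonempty finite subsets of a closed connected oriented Riemannian $n$-manifold. There are $K(n)$-quasiregular maps $f$ to $\mathbb R^n\cup\{\infty\}$, of every sufficiently large degree, with $f^{-1}(0)=F_0$ and $f^{-1}(\infty)=F_\infty$.*

The topological input is an extension theorem for arbitrary piecewise linear (PL) boundary values. Stabilization, which means adding simple covers, is defined in §2.

**Theorem D.** *Let $P$ be a PL $n$-sphere with $p$ holes, bounded by spheres $S_i$. Let $g_i:\Sigma_i\to S_i$ be any orientation-preserving PL branched covers. For every sufficiently large $d$, the $g_i$ have stabilizations of degree $d$ that extend to a PL branched cover $M\to P$.*

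In Theorem A, the threshold for $d$ depends on $M$, and the BLD constants depend on $M$ and $d$. We do not put the boundary maps in the normal form of [PW].

The proofs use no result of [PW]. We borrow Alexander's trick [A], the simple covers and Lakes of Wada of [R1, DP, PW], and Mayer's power maps [My]. The method is to start from a map with folds and remove the folds cell by cell by adding sheets. These sheets must continue to the boundary of $M$, and we route them along a discrete flow.

We write $\asymp$ for comparability up to a bounded factor.

## 2. Adding sheets

In §§2–3 everything is PL and oriented. We use general position, regular neighbourhoods, the disc theorem, and the fact that the closed complement of a ball in a sphere of the same dimension is a ball [RS].

A map is *nondegenerate* if its fibres are finite. A nondegenerate map between manifolds of equal dimension is *positive* if it preserves orientation on every top simplex. In the interior, a positive map is open, and it is a local homeomorphism off a polyhedron of codimension two.

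Let $g:Y\to S$ be positive, where $S$ is a sphere of dimension $q\ge2$. A *slit* is a disc $\delta\subset\operatorname{int}Y$ having a neighbourhood $V$ on which $g$ is injective, with
$$(V,\delta)\cong([-2,2]^q,\,[-1,1]^{q-1}\times0).$$
Cut $Y$ along $\delta$, cut a copy of $S$ along $g(\delta)$, and glue the sides crosswise. The result is $Y\#S$, which we identify with $Y$ by any homeomorphism fixing $\partial Y$. The maps $g$ and $\mathrm{id}_S$ combine to a positive map $Y\to S$, called a *stabilization* of $g$. An *$m$-fold stabilization* is the result of $m$ successive stabilizations.

We use two facts about an $(n-1)$-ball $E$ in the boundary of an $n$-manifold.

- Attaching an $n$-ball along $E$ does not change the manifold, relative to the rest of its boundary.
- A homeomorphism of $E$ fixing $\partial E$ extends to the manifold, fixing the rest of its boundary.

Both follow by coning in a ball that meets the boundary in $E$.

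In this section, $P$ is the closed complement of disjoint balls $B_1,\dots,B_r$ in an $n$-sphere $\mathbb S$. Also, $W$ is a compact connected $n$-manifold, and $E_1,\dots,E_r\subset\partial W$ are disjoint $(n-1)$-balls, called *gates*.

**Lemma 2.1.** *Let $F:W\to\mathbb S$ be positive, with $F(\partial W)\subset P$ and $F(E_i)\subset\partial B_i$. Suppose that $F^{-1}(B_i)\cap\operatorname{int}W$ consists of $c_i\ge0$ disjoint balls $D_{i1},\dots,D_{ic_i}$, each mapped onto $B_i$ and each having a neighbourhood on which $F$ is injective.*

*Then there is a positive map $W\to P$ which equals $F$ on $\partial W\setminus\bigcup E_i$ and is a $(c_i+1)$-fold stabilization of $F$ on $E_i$. If all $c_i$ vanish, these stabilizations may be prescribed.*

*Proof.* Let $W_0=W\setminus\bigcup\operatorname{int}D_{ij}$. Then $F$ maps $\operatorname{int}W_0$ into $\operatorname{int}P$. Take any slit $\delta_{i0}\subset E_i$ for $F|E_i$. Choose slits $\delta_{ij}\subset\partial D_{ij}$ so that all the slits have standard neighbourhoods $V_{ij}\subset\partial W_0$ with disjoint images.

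The map $F$ is locally injective in $W_0$ near the slits. Indeed, its double across the boundary is positive there and has the same local degree as the boundary map, namely one.

Join the $V_{ij}$ by a tree with one leaf in each of them and otherwise in $\operatorname{int}W_0$. The tree can avoid the branch set, which has codimension two. Since $n\ge3$, general position makes $F$ injective on it.

The union of the tree and the $V_{ij}$ is collapsible. The map $F$ is injective on this union and locally injective near it. Hence $F$ embeds a small regular neighbourhood $V$ of the union. This is a ball meeting $\partial W_0$ in slight enlargements of the $V_{ij}$.

By the disc theorem, $V$ can be identified with a box so that these discs are cubes in a row on its bottom face, and all the slits lie in one vertical hyperplane. In that hyperplane choose a comb-shaped $(n-1)$-disc $\Delta$ with $\Delta\cap\partial V=\bigcup\delta_{ij}$.

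Glue $W_0$ and $P$ crosswise along $\Delta$ and $F(\Delta)$. This gives a manifold $W_1$ with a positive map to $P$. On the boundary, $E_i$ is glued crosswise to $\partial B_i$, which is glued crosswise to each $\partial D_{ij}$. Thus $F|E_i$ has been stabilized $c_i+1$ times.

It remains to identify $W_1$ with $W$. Attach a copy $D_{i0}$ of $B_i$ to $W$ along the enlarged $V_{i0}$, using $F$. The resulting manifold $\widehat W$ has a positive map to $\mathbb S$. Prolong $\Delta$ a little into all the $D_{ij}$, $j\ge0$. It becomes a slit for this map, so gluing crosswise with $\mathbb S$ gives a manifold $\widehat W_1\cong\widehat W$, relative to the boundary.

We have $\widehat W_1=W_1\cup\bigcup Q_i$, where $Q_i$ is obtained by gluing $B_i$ crosswise to each $D_{ij}$ along half a slit. Each such gluing is a boundary connected sum, so $Q_i$ is a ball. It meets $W_1$ in the stabilized $V_{i0}$, which is an $(n-1)$-ball. Therefore
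$$W_1\cong\widehat W_1\cong\widehat W\cong W,$$
by homeomorphisms fixing $\partial W\setminus\bigcup E_i$.

The last assertion holds because $\delta_{i0}$ was arbitrary and reparametrizations of the gates extend to $W$. ∎

Two positive maps $g_0,g_1$ from an $(n-1)$-ball $E$ to an $(n-1)$-sphere $S$, equal on $\partial E$, are *concordant* if some positive map $E\times[0,1]\to S\times[0,1]$ restricts to them at the two ends and to $g_0\times\mathrm{id}$ on $\partial E\times[0,1]$. This is an equivalence relation. It is preserved by composition with positive maps $S\to S$.

**Corollary 2.2.** *Any two $m$-fold stabilizations of $g:E\to S$ are concordant.*

*Proof.* Apply Lemma 2.1 $m$ times, starting with $g\times\mathrm{id}$. ∎

**Proposition 2.3.** *Let $G:\partial W\to P$ be nondegenerate, with $G(E_i)\subset\partial B_i$. Suppose that $G$ extends to a positive map into $P$ on a neighbourhood in $W$ of $G^{-1}(\partial P)$.*

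*Then there are integers $c_i\ge0$ such that, for every $m\ge1$, some positive map $W\to P$ equals $G$ on $\partial W\setminus\bigcup E_i$ and is an $(m+c_i)$-fold stabilization of $G$ on $E_i$. If $G$ has a continuous extension $W\to P$, the $c_i$ are equal.*

*Proof.* Since $\mathbb S$ is $(n-1)$-connected, the given data extend to a map $W\to\mathbb S$. By general position we take it nondegenerate, and then simplicial.

On each simplex $\sigma$ where it reverses orientation, replace it by a homeomorphism onto the closed complement of its image, with the same values on $\partial\sigma$. This gives a positive map $F:W\to\mathbb S$ extending the given data.

By compactness and openness, there is a collar of $\partial W$ all of whose points off $\partial W$ map into $\operatorname{int}P$. Let $W'$ be the closed complement of this collar. Choose a small ball $b_i\subset\operatorname{int}B_i$ having an evenly covered neighbourhood. There is an orientation-preserving homeomorphism $\vartheta$ of $\mathbb S$ taking each $b_i$ onto $B_i$ and fixing $F(\partial W')$ pointwise. Replace $F$ by $\vartheta F$ on $W'$.

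The hypotheses of Lemma 2.1 now hold for some $c_i$. Apply it once, and then $m-1$ more times.

If $G$ has an extension into $P$, glue that extension to $F$ on the double of $W$. The degree of the glued map, computed inside $B_i$, is $c_i$. Thus $c_i$ is independent of $i$. ∎

*Proof of Theorem D.* Extend the $g_i$ as products on collars, choose a gate in each $\Sigma_i$, and apply Proposition 2.3. The degree of the extension is $\deg g_i+c_i+m$ for every $i$, and $m\ge1$ is arbitrary. ∎

## 3. Moving sheets and changing their scale

Let $S$ be the double of $[0,\frac12]^{n-1}$. It is the quotient of $\mathbb R^{n-1}$ by the orientation-preserving subgroup of the group generated by reflections in the hyperplanes $z_j\in\frac12\mathbb Z$. The quotient map $\wp$ is $\mathbb Z^{n-1}$-periodic. Put
$$\Lambda(\wp(z))=\wp(2z),\qquad \Pi(w,t)=(\Lambda w,2t),\qquad D=2^{n-1}.$$
Almost everywhere, $\Pi$ is a local similarity of $S\times\mathbb R$ with ratio $2$.

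For each $c\ge0$ fix a $c$-fold stabilization $\beta_c$ of $\wp|[0,1]^{n-1}$, with $\beta_0=\wp$, and extend it periodically. Call the unit lattice cubes *sites*. A map *has $c$ particles* on a site if it equals $\beta_c$ there.

**Lemma 3.1.** *Consider two particle configurations on a cube made of sites, with at most $B$ particles on each site. Suppose one is obtained from the other by moving each particle a distance at most $B$. Then they are joined by a $C(n,B)$-BLD concordance.*

*Proof.* Give each particle a shortest lattice path. Partition the lattice edges into $2(n-1)$ matchings and cycle through them, moving a particle whenever its next edge is in the current matching. The number of rounds and all occupancies are bounded.

In each round, particles are redistributed within disjoint pairs of adjacent sites. Use Corollary 2.2 on each pair and a product map elsewhere. Only finitely many concordances are needed. Stack the rounds and rescale the height. ∎

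**Lemma 3.2.** *Let $\beta$ be an $m$-fold stabilization of $\wp|[0,1]^{n-1}$. For every $k\ge0$ there is a $C(\beta)$-BLD map*
$$[0,2^k]^{n-1}\times[0,2^{k+1}]\to S\times[0,2^{k+1}]$$
*which preserves the two end levels and equals $\wp\times\mathrm{id}$ on the sides. It has $m$ particles on every site at one end and equals $\Lambda^k\beta(2^{-k}z)$ at the other.*

*Proof.* Write $\Lambda=\Lambda_1\cdots\Lambda_{n-1}$, where $\Lambda_j$ doubles the $j$th coordinate. Each of the two halves $\{z_j\le\frac14\}$ and $\{z_j\ge\frac14\}$ of $S$ is mapped by $\Lambda_j$ onto $S$ cut along the facet $\{z_j=\frac12\}$. Thus $\Lambda_j$ is a stabilization of the identity along that facet.

Let $g'$ be an $m$-fold stabilization of $g$. By Corollary 2.2 we may assume, up to concordance, that its slits are small and disjoint, with images in one open half of $S$. Composition with $\Lambda_j$ then turns each added sheet into two. So $\Lambda_jg'$ is concordant to a $2m$-fold stabilization of $\Lambda_jg$.

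By iteration, $\Lambda\beta_m$ is concordant on the unit cube to a $Dm$-fold stabilization of $\wp(2z)$. The map $\beta_m(2z)$ is another such stabilization. Hence there is a concordance $H$ from $\beta_m(2z)$ to $\Lambda\beta_m(z)$. Extend it periodically.

The map $\Pi^jH(2^{-j-1}z,2^{-j}t)$ joins $\Lambda^j\beta_m(2^{-j}z)$ to $\Lambda^{j+1}\beta_m(2^{-j-1}z)$ in a layer of height $2^j$. Its BLD constant is independent of $j$.

Stack a product layer of height $1$ and these layers for $0\le j<k$. Finish with a concordance from $\beta_m$ to $\beta$, scaled by $2^k$ and composed with $\Pi^k$. ∎

## 4. From flows to maps

### Cells

Say that $M$ has *bounded geometry* if it is a domain in a closed manifold with bounded curvature and injectivity radius bounded below, and $\partial M$ has bounded second fundamental form and a tubular neighbourhood of definite width. After scaling its metric, every $M$ has this property with absolute bounds.

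**Lemma 4.1.** *If $\eta$ is small in terms of these bounds and $n$, then $M$ is $C(n)$-bilipschitz to $X\cup(\partial X\times[0,\eta])$. Here $X$ is a combinatorial manifold made of regular simplices of side $\eta$, its valence is at most $C(n)$, and $\partial X$ is a full subcomplex.*

*Proof.* By [BDG, DVW], the ambient closed manifold has a triangulation by Riemannian simplices of size comparable to $\eta$, with thickness bounded below in terms of $n$. Their parametrizations are $C^1$-close to affine maps in normal coordinates. (See also [Bo], which treats boundaries directly.)

Change the signed distance to $\partial M$ by at most $c\eta$ at the vertices, so that its absolute value there is at least $c\eta$. Interpolate linearly. For small $c=c(n)$, the gradient near $\partial M$ is close to that of the distance function. So the zero set is a Lipschitz graph over $\partial M$.

Cut the simplices along this set and subdivide barycentrically. The new simplices are uniformly thick. A bilipschitz adjustment along the normals finishes the proof. ∎

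We identify each vertex $x$ of $X$ with its dual cell. Two cells meet exactly when the vertices are adjacent, and then they share a facet. The nonempty intersections of cells, with each other and with $\partial X$, are the faces of a regular cell complex.

### Targets

Let $T$ be either an interval, regarded as a single leg, or a star with centre $o$ and $p$ legs. Number its ends $1,\dots,p$. Points of $T$ are called *heights*. They are measured from $o$, or from the first end of the interval.

For an interval put $N=S\times T$ and $\widetilde N=\mathbb R^{n-1}\times T$. For a star, form $N$ by attaching the cylinders $S\times(\text{leg})$ to a fixed sphere with $p$ holes. Form $\widetilde N$ by attaching the slabs $\mathbb R^{n-1}\times(\text{leg})$ to an $n$-ball along disjoint discs. The central pieces have height $o$.

Extend $\wp\times\mathrm{id}$ over the ball, as a nondegenerate map into the central piece of $N$. This gives $\Psi:\widetilde N\to N$. Orient the slabs so that $\Psi$ is positive on them. The interior of the part of $\widetilde N$ over a connected open subset of $T$ is contractible.

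Using logarithmic polar coordinates on the cylinders, $N$ is quasiconformal to a sphere with round holes about $y_1,\dots,y_p$. The constant is independent of the lengths of the legs. For an interval it depends only on $n$, by Möbius invariance. So it suffices to construct maps to $N$.

### Networks

A *$C$-network* consists of numbers $a(x)\ge1$ and connected sets $I_x\subset T$, one for each cell, together with a finite graph without isolated vertices. The vertices and edges of the graph are called *nodes* and *wires*.

Each node has a height and belongs to a cell. There are at most $C$ nodes in a cell and at most $C$ wires at a node. Each wire has a *flux* $\phi>0$. Its *range*, the arc between the heights of its ends, lies in one leg. There are three kinds of nodes.

- At an *ordinary* node, the flux from below equals the flux above. Its height is interior to a leg. Every wire has an ordinary end.
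- A *central* node has height $o$ and one wire in each leg. These wires have equal flux, at least $1/C$.
- A *terminal* has the height of an end $i$ of $T$ and belongs to a cell meeting $\Sigma_i$. It has one wire, which leads to a node of the same cell.

Here we identify $\partial X$ with $\partial M$. We also require the following.

**(N1)** We have $\operatorname{diam}I_x\le Ca(x)$, and $a(x)\le C$ if $o\in I_x$. Adjacent cells satisfy $a(y)\le Ca(x)$ and $I_x\cap I_y\ne\emptyset$.

**(N2)** Nonterminal nodes of $x$ have heights in $I_x$. A wire joins nodes of equal or adjacent cells $x,y$. Its range has length at most $Ca(x)$ and meets $I_x\cap I_y$ in length at least $a(x)/C$. Its flux is at most $Ca(x)^{n-1}$.

**(N3)** Each cell $x$ has an associated subtree $\gamma_x$ of the graph with these properties.

- It contains a nonterminal node of $x$. It has at most $C$ wires, each of flux at least $a(x)^{n-1}/C$.
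- Height maps it homeomorphically onto a subtree containing $I_x$, whose leaves are at distance at least $a(x)/C$ from $I_x$.
- If it contains a central node, it contains all wires at that node.
- If $x$ meets $\Sigma_i$, it has no central node and ends at a terminal of end $i$.

The total flux at the terminals of an end is the same for all ends. Denote it by $\Phi$.

**Proposition 4.2.** *For each $n,p,C$ there is $s_0$, and for each $s_1\ge s_0$ there is $C'$, with the following property. Given a $C$-network and an integer $d\in[s_0\Phi,s_1\Phi]$, one can lengthen the legs of $T$ and find a BLD map $f:M\to N$ of degree $d$ taking $\Sigma_i$ to the $i$th boundary sphere. On a cell $x$ and its part of the collar, the singular values of $Df$ and of $D(f|\partial M)$ are within a factor $C'$ of $a(x)/\eta$.*

In particular, the distortion of $f$ is at most $C'^{\,2n}$. By openness, $f$ maps the interior to the interior.

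*Proof.* **Step 1: normalization.** Choose integers $k(x)\ge0$ with $2^{k(x)}\asymp a(x)$, taking $k(x)=0$ within $C+1$ cells of any central node.

Stretch the legs by large bounded factors so that their lengths are powers of two. Enlarge each $I_x$ to an open set by a small fraction of the margin in (N3), and round the heights. We can then assume the following for all cells $y$ within $2C$ steps of $x$:

- The lengths bounded below in (N2) and (N3) exceed $100\cdot2^{k(y)}$.
- So does the distance from each nonterminal node of $x$ to $T\setminus I_x$.
- The heights of the nodes of $x$ and the ends of $I_x$ are multiples of $2^{k(y)}$.

Order the cells, nodes and wires. The *local data* at $x$ are the ordered combinatorics, heights and scales within a fixed bounded number of steps from $x$. They do not include the fluxes. Away from $o$, we scale them by $2^{-k(x)}$ and disregard translations of height.

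There are only finitely many possible local data. **Every choice in Steps 2–4 is made from a finite list determined by the local data and by earlier nearby choices.** This is the source of the uniform bounds.

**Step 2: pipes.** We build an oriented manifold $R$ from the pieces below. The boxes lie in the slabs of $\widetilde N$, but are regarded as disjoint except for the stated attachments.

- An ordinary node of $x$ at height $t$ gives a *junction* $[-A2^k,A2^k]^{n-1}\times[t-2^k,t+2^k]$, where $k=k(x)$.
- A wire gives a *pipe*. This is a vertical box whose cross-section is a dyadic cube of side $2^{k(x)}$, where $x$ is the cell of one end. At an ordinary end, it is attached to a horizontal face of the junction. At a terminal, it runs to the end of $T$. At a central node, the $p$ pipes stop at height $1$ and are attached to an abstract ball, forming a *spider*.
- Each cell $x$ gives an extra piece, its *column*, which runs parallel to $\gamma_x$ and is attached only to the junctions at the leaves of $\gamma_x$. If $\gamma_x$ has no central node, the column is one long pipe of side $2^{k(x)}$. Otherwise it is a new spider with pipes of side $1$.

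Take $A$ to be a large bounded integer. The cross-sections can then be chosen greedily to be disjoint and interior on each junction face.

Cut each pipe and column at a height in $I_x\cap I_y$ wherever the wire it follows passes from $x$ to $y$. On a wire leading to a terminal of $x$, cut at a height in $I_x$ and set the outer part aside. The remaining pieces assigned to $x$ have heights in $I_x$.

Embed the cut cross-sections disjointly, with matching orientations, in the interiors of the facets $x\cap y$ or $x\cap\partial X$. The pieces assigned to $x$ form an oriented thickened graph. Since $n\ge3$, general position and the disc theorem embed them in the ball $x$, preserving orientation, as a regular neighbourhood of a graph with these prescribed ends. The closure of $x\setminus R$ is a connected manifold.

**Step 3: a map with folds.** The boxes have a tautological map $G$ to $\widetilde N$. Extend it nondegenerately over the bodies of the spiders, using heights less than $2$.

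Now extend $G$ over the faces of the cell complex, by induction on dimension. Require a face to map over the intersection of the sets $I_x$ of the cells containing it. This intersection is connected. It is nonempty by (N1) and Helly's property for subtrees. The allowed target is therefore contractible, so an extension exists.

General position makes each extension PL and nondegenerate. On $\partial X$, write $G=(g,u)$, where $u$ is the height, and choose $g$ itself nondegenerate.

Parametrize the collar over $w\in\partial X$ linearly by the heights $t$ between $u(w)$ and the appropriate end of $T$. By (N2) and (N3), this interval has length comparable to $a(x)$ for $w\in x$. Put $G(w,t)=(g(w),t)$. The pipe ends set aside in Step 2 are the parts of the collar over their cross-sections.

**Step 4: removing the folds.** Fix a cell $x$ and put $k=k(x)$. Near $x$ and its column we have
$$\Psi G=\Pi^kG_k,\qquad G_k=(\wp(2^{-k}g),\,2^{-k}u).$$
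If $k=0$, we simply mean $G_0=\Psi G$.

First consider the closure of $(x\cap\partial X)\setminus R$. Make the first component of $G_k$ simplicial there. Take each simplex over which the product map on the collar reverses orientation. Replace the first component on it by a homeomorphism onto the complementary ball in $S$, with the same boundary values. Define $f$ on this part of the collar as the corrected product map followed by $\Pi^k$. It agrees with $\Psi G$ on the vertical sides.

Let $W_x$ be the union of $\overline{x\setminus R}$ and the column of $x$, omitting the last $2^{k+1}$ units of height before each junction. The column passes through $x$, so $W_x$ is a connected manifold. Take the ends of the shortened column as gates, and let $P$ be the part of the rescaled target between their heights.

By (N3), all points of $\partial W_x$ outside the gates map into $\operatorname{int}P$. Near the gates, $G_k$ is positive. So Proposition 2.3 applies to the corrected boundary values.

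If $x$ misses $\partial X$, then $G_k$ extends these values into $P$, so the $c_i$ are equal. Otherwise, at most one gate lies in $\operatorname{int}M$. There are only finitely many extension problems. We can therefore fix one bounded $m$ and solve them all with exactly $m$ stabilizations at every interior gate.

Define $f$ on $W_x$ as the solution followed by $\Pi^k$. Fill the omitted ends by Lemma 3.2. The column of $x$ now meets each of its junctions with $m$ particles per site, hence with $mD^{k(x)}$ particles.

Apply the same argument to each spider that is not a column. If $m$ was chosen large enough, then for every $m'\ge m$ we can fill this spider with $m'$ particles at each foot and with values $\Psi G$ on the rest of its boundary. We choose $m'$ in the next step.

**Step 5: fixing the degree.** It remains to treat the junctions and the pipes outside columns and spiders. Call these pipes *free*.

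Consider the map $\Sigma_1\to S$ constructed so far, with no particles in the free pipes. Its degree, minus the sum of $mD^{k(x)}$ over the columns ending on $\Sigma_1$, is an integer $d_*$. The local bounds give
$$|d_*|\lesssim\sum_{x\text{ meets }\Sigma_1}a(x)^{n-1}\lesssim\Phi,$$
where the last inequality follows from (N3).

Put $\Phi'=d-d_*$ and $s=\Phi'/\Phi$. For an interval, put $\phi'=s\phi$. For a star, round the numbers $s\phi$ at the central nodes to integers with sum $\Phi'$. Propagate these outwards, splitting in the same proportions as $\phi$. If $s_0$ is large, this gives a flow with $s\phi/2\le\phi'\le2s\phi$.

For each $x$, subtract $mD^{k(x)}$ from $\phi'$ along $\gamma_x$. Call the result $\phi''$. Each wire lies in boundedly many $\gamma_x$. Thus, for large $s_0$, (N3) gives $\phi''\ge0$. At each central node, $\phi''$ is a bounded integer $m'\ge m$, and we use it to fill the spider.

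Flux is now conserved at every junction, if the column of $x$ is counted as carrying $mD^{k(x)}$.

**Step 6: transporting the particles.** In each free pipe, let mass $\phi''$ travel vertically, uniformly distributed over the cross-section. In a junction, split the mass proportionally among the pairs consisting of an entrance and an exit. Send each portion along the segments joining corresponding points of the two cubes.

These segments have bounded horizontal speed. Each portion has mass $O(D^k)$, and at every height it is uniformly distributed over a cube of side comparable to $2^k$. So the mass per site is bounded.

Record the site of each trajectory at integer heights. This gives a nonnegative real flow on a directed graph of sites of bounded valence. Its supplies and demands at columns and spiders are integers. Connect the free sites at each end of $T$ to one extra vertex, whose supply or demand is also an integer.

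By the integrality theorem for network flows, we can round every edge value up or down while preserving all supplies and demands. The result is a motion of particles with bounded occupancy and bounded steps. Sites on exposed faces of junctions stay empty.

Apply Lemma 3.1 in each unit layer of each box. The resulting map agrees with $\Psi G$ on the exposed boundary and with the maps already defined on columns and spiders. This completes $f$.

On the pieces filled by Lemmas 3.1 and 3.2, $f$ is uniformly BLD in the flat coordinates. On the other pieces, it is one of finitely many positive maps followed by $\Pi^k$. This gives the bounds on singular values. Counting on $\Sigma_1$, the degree is $d_*+\Phi'=d$. ∎

## 5. Harmonic networks and Theorem A(a)

A discrete $n$-harmonic function gives a flow of the right size, but its gradient may be tiny or zero on large regions. We supply those regions by detours of geometrically decreasing size.

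Let $V$ be a connected set of interior vertices of $X$. Suppose its outside neighbours are partitioned into nonempty sets $A_-,A_+$ with no edge between them. Assume:

**(H)** If two vertices of $V$ are adjacent to equal or adjacent vertices of $A_-\cup A_+$, they are joined in $V$ by a path of length at most $C_0$.

**Lemma 5.1.** *For all large $L$ there is a $C(n,C_0)$-network on $V\cup A_-\cup A_+$ with $T=[0,L]$, in which $A_-,A_+$ play the role of the boundary cells. The numbers $a(x)$ are proportional to $L$, and $\Phi$ is proportional to $L^{n-1}$. Each $y\in A_\pm$ has one terminal, of flux comparable to $a(y)^{n-1}$.*

*Proof.* Let $\Delta$ bound the valence, and put $\delta=1/(16\Delta)$ and $\theta=\delta/4$.

Let $h$ minimize $\sum|h(y)-h(x)|^n$, summed over the edges meeting $V$, subject to $h=0$ on $A_-$ and $h=L$ on $A_+$. Then $0\le h\le L$, and the upward flow $|h(y)-h(x)|^{n-1}$ is conserved on $V$. For $x\in V$, define
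$$b(x)=\max_{y\sim x}|h(y)-h(x)|,\qquad a(x)=\max_{v\in V}\theta^{\operatorname{dist}_V(x,v)}b(v)>0.$$
Adjacent values of $a$ differ by a factor at most $1/\theta$.

Call $x$ a *root* if $a(x)=b(x)$. Otherwise choose a neighbour $\pi x\in V$, its *parent*, with $a(x)=\theta a(\pi x)$. Following parents leads to a root. Give each $x\in V$ two nodes $x^\pm$ at heights $h(x)\pm\delta a(x)$.

*Intervals.* At a root, the inflow and outflow are both at least $a(x)^{n-1}$. Hence the greatest drop $b_-$ and the greatest rise $b_+$ to a neighbour are both at least $a(x)/\Delta=16\delta a(x)$. Put
$$I_x=[h(x)-\tfrac23b_-,\ h(x)+\tfrac23b_+].$$
At a nonroot, put $I_x=[h(x)-a(x),\,h(x)+a(x)]$. In both cases $I_x$ contains the heights of $x^\pm$ and all the midpoints $(h(x)+h(y))/2$, with margin $\delta a(x)$.

For a nonroot we have $|h(x)-h(\pi x)|\le a(x)$ and $\delta a(\pi x)=4a(x)$. Therefore
$$[h(x)-3a(x),\,h(x)+3a(x)]\ \text{ lies between the heights of }(\pi x)^-\text{ and }(\pi x)^+.\tag{1}$$
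By induction from the roots, $\delta a(x)\le h(x)\le L-\delta a(x)$ on $V$.

If $x\in V$ is adjacent to $A_-$, it follows that $\delta a(x)\le h(x)\le a(x)$. For $y\in A_-$, let $a(y)$ be the largest value of $h$ at a neighbour in $V$. By (H), $a(y)$ is comparable to $a$ at all neighbours of $y$.

Give $y$ a terminal, a node $y^0$ at height $\varepsilon a(y)$, and the interval
$$I_y=[\tfrac12\varepsilon a(y),\ \tfrac23a(y)].$$
Choose $\varepsilon=\varepsilon(n,C_0)$ so that $\varepsilon a(y)\le h(x)/4$ for neighbours $x\in V$, and $\varepsilon a(y)\le a(y')/4$ for neighbours $y'\in A_-$. Treat $A_+$ symmetrically. Then (N1) holds.

*Wires.* Call an edge $xy$ *large at $x\in V$* if $|h(y)-h(x)|\ge4\delta a(x)$, and *small at $x$* otherwise.

Each edge with $h(x)<h(y)$ gives a wire carrying its harmonic flux. The wire starts at $x^+$ if the edge is large at $x$, and at $x^-$ otherwise. It ends at $y^-$ if the edge is large at $y$, and at $y^+$ otherwise. At a vertex $y\in A_\pm$, use $y^0$, and join $y^0$ to its terminal with the balancing flux.

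The range of the wire of $xy$ contains the middle half of $[h(x),h(y)]$. It also extends a distance comparable to $a(x)$ on both sides of the midpoint.

For each nonroot, add wires $(\pi x)^-\to x^-$ and $x^+\to(\pi x)^+$, both of flux $a(x)^{n-1}$. Finally, for each $x\in V$, add a wire $x^-\to x^+$ with flux
$$\psi(x)=(\text{large inflow})-(\text{small outflow})+\mathbf 1_{x\text{ nonroot}}\,a(x)^{n-1}-\sum_{\pi z=x}a(z)^{n-1}.$$
Here inflow and outflow refer to the harmonic flow. Flux is then conserved at both $x^-$ and $x^+$.

The small edges at $x$ carry at most $\Delta(4\delta a(x))^{n-1}\le a(x)^{n-1}/4$ altogether. The last sum is also at most $a(x)^{n-1}/4$. At a root, the total inflow is at least $a(x)^{n-1}$. Hence in all cases
$$\psi(x)\ge\tfrac12a(x)^{n-1}.$$
Together with (1), these estimates give (N2).

For (N3), use the following paths.

- At a root, take the wire from its lowest neighbour, the wire $x^-x^+$, and the wire to its highest neighbour. The margins are at least $(\frac34-\frac23)b_\pm$.
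- At a nonroot, take $(\pi x)^-\to x^-\to x^+\to(\pi x)^+$ and use (1).
- At $y\in A_\pm$, take its terminal wire and the wire of its steepest edge.

The construction scales with $L$, so $a\ge1$ when $L$ is large. ∎

*Proof of Theorem A(a).* Scale $M$ and apply Lemma 4.1. Let $V$ consist of all interior vertices, and let $A_-,A_+$ be the vertices on $\Sigma_1,\Sigma_2$.

Since $\partial X$ is full, $\operatorname{int}X$ deformation retracts to the subcomplex spanned by $V$. Thus $V$ is connected. The same argument in the link of a boundary vertex shows that its interior neighbours form a nonempty connected set. Adjacent boundary vertices have a common interior neighbour. So (H) holds with $C_0=C_0(n)$.

For large $d$, choose $L$ in Lemma 5.1 so that $s_0\Phi=d$. Apply Proposition 4.2 with $s_1=s_0$. All constants depend only on $n$. ∎

*Proof of Corollary C.* Scale the metric so that the points are far apart and the geometry is nearly Euclidean at unit scale. Remove unit balls about the points. The remaining manifold has bounded geometry with absolute bounds. Apply the preceding proof with $\eta=\eta(n)$.

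Each boundary sphere meets boundedly many cells. Hence the singular values of its map $g$ to $S$ are all comparable to one number $\alpha$. The punctured ball is uniformly quasiconformal to its boundary times $[0,\infty)$. Extend $f$ there by $(w,s)\mapsto(g(w),-\alpha s)$ at the lower end, and by $(w,s)\mapsto(g(w),|T|+\alpha s)$ at the upper end.

Now identify $S\times\mathbb R$ quasiconformally with $\mathbb R^n\setminus\{0\}$. The map extends continuously, and hence quasiregularly, over the punctures. ∎

## 6. Proof of Theorem A(b)

In this section, bounded quantities depend only on $M_0$ and $p$.

Colour a component of $M\setminus M_0$ with $i$ if it meets $\Sigma_i$, and with $1$ if it misses $\partial M$. This colours $\partial M_0$ in one of finitely many ways. Remove from $M_0$ a collar and thin disjoint tubes joining boundary components of equal colour. We obtain a connected manifold $Z_0$ with exactly $p$ boundary components. The closure of $M\setminus Z_0$ has $p$ components $\Omega_i\supset\Sigma_i$. Paint $\Omega_i$ with colour $i$.

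Let $Z_0\subset M_1\subset M_2\subset\operatorname{int}M_0$ be obtained by adding two successive collars. Fix a bilipschitz cubulation of $M_1$ with $Z_0$ as a subcomplex.

### The lakes

Fix a large multiple $\lambda$ of $2p+2$. The cubes of *generation $j$* arise by dividing each side of the original cubes into $\lambda^j$ parts. Put $\theta_i=i/(2p+2)$.

For $j=0,\dots,J$, do the following in every unpainted cube $Q\cong[0,1]^n$ of generation $j$. Consider the axis-parallel segments across $Q$ whose $n-1$ constant coordinates lie in $\{\theta_i,1-\theta_i\}$. Since $n\ge3$, segments with different $i$ are disjoint.

Paint with colour $i$ the cubes of generation $j+1$ in $Q$ that meet these segments. Omit those touching a facet of $Q$ beyond which lies a generation-$j$ cube of another colour. The number omitted is bounded independently of $\lambda$. Paint the same number of extra cubes with colour $1$, in a row alongside one of its segments, away from $\partial Q$.

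Let $Y_i(Q)$ be the set painted $i$ in $Q$. Call the unpainted subcubes the *children* of $Q$. For large $\lambda$, the construction has these properties.

1. Different colours never touch.
2. Every $Q$ has the same number $\nu>1$ of children. They are connected through facets, being the complement of thin rods in dimension at least three. For each $i$, some child shares a facet with $Y_i(Q)$.
3. The set $Y_i(Q)$ is connected through facets. It is joined through a facet to $Y_i(Q')$ for every unpainted facet-neighbour $Q'$ of $Q$, and to every facet-neighbour painted $i$.

Let $Z$ be the union of the cubes left unpainted at the end, and put $r=\lambda^{-J}+\operatorname{dist}(\cdot,Z)$. Choose the centre $z_{Q,i}$ of a cube of $Y_i(Q)$.

An *$(i,j)$-path* is a path in $M_1$, contained in the union of $Z$ and colour $i$, which has length $O(\lambda^{-j})$ and on which $r\asymp\lambda^{-j}$. By properties 2 and 3, if $Q$ has generation $j\ge1$ and parent $Q'$, such a path joins $z_{Q,i}$ to $z_{Q',i}$. For fixed $i$, the points of generation zero are joined to each other by $(i,0)$-paths.

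We also need the following covering property.

**(P)** Every $z\in M_1$ which has colour $i$ or lies in $Z$ is joined by an $(i,j)$-path to some $z_{Q,i}$ of generation $j$.

For $z\in Z$, use property 2 with $j=J$. Suppose $z$ was painted at step $l$. Then $r(z)\lesssim\lambda^{-l}$, so we can choose $j\in[l,J]$ with $r(z)\asymp\lambda^{-j}$. If $j=l$, stay within the set $Y_i(Q)$ containing $z$.

If $j>l$, then $z$ lies in a painted cube of generation $j$. Take a shortest chain of facet-adjacent generation-$j$ cubes from it to a cube $Q$ that is unpainted before step $j$. The chain has bounded length. By property 1, all cubes before $Q$ have colour $i$. Follow their centres and enter $Y_i(Q)$ by property 3. The same argument applies to points painted initially. This proves (P).

### The cells

Using a Whitney partition of unity, choose a smooth function
$$\rho\asymp\min\{r,\ \rho_0+\operatorname{dist}(\cdot,M\setminus M_0)\},$$
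constant near $\partial M$, with $|\nabla\rho|+\rho|\nabla^2\rho|$ bounded. Take $\rho_0$ sufficiently small, depending on $M$.

Multiply the metric tensor by $\rho^{-2}$. The new metric has bounded geometry, with bounds depending only on $M_0$. Indeed, at each point either $\rho\lesssim\rho_0$, or a ball of radius comparable to $\rho$ lies in $M_0$. Apply Lemma 4.1 with a small fixed $\eta$. The conformal change does not affect distortion.

In the adjacency graph of the cells missing $M_1$, let $U_i$ be the component containing those that meet $\Omega_i\setminus M_2$. Call the cells outside $\bigcup U_i$ *inner*. Only boundedly many cells meet $\overline{M_2\setminus M_1}$. This has two consequences.

- Every inner cell is joined by boundedly many inner cells to one meeting $M_1$.
- The cells of $U_i$ adjacent to inner cells are boundedly many, and are joined to each other by bounded paths in $U_i$. Here we use that $\Omega_i\cap\partial M_2$ is connected.

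Apply Lemma 5.1 with $V$ the nonboundary cells of $U_i$, with $A_+$ its boundary cells, and with $A_-$ its inner neighbours.

Put $\tau=\nu^{1/(n-1)}$ and $a_j=\tau^{J-j}$. Let $\nu_0$ be the number of cubes of $Z_0$. Choose $L=L_i$ so that the total flux is
$$\Phi=\nu_0\nu^J.$$
The numbers $a(y)$, $y\in A_-$, are boundedly many and mutually comparable. So they are comparable to $a_0$. The size of $U_i$ is bounded in terms of $M$, independently of $J$, and hence $a\ge1$ on $U_i$ for large $J$.

Place this network in leg $i$, at heights $[t_0,t_0+L_i]$, where $t_0=\tau^2a_0$.

### The inner network

For an inner cell on which $r\asymp\lambda^{-j}$, with $0\le j\le J$, put $a(x)=a_j$. Introduce the following nodes.

- For each unpainted $Q$ of generation $J$, a central node in a cell meeting $Q\cap Z$.
- For each unpainted $Q$ of generation $j$ and each $i$, a node $(Q,i)$ at height $a_j$ in leg $i$, in a cell containing $z_{Q,i}$.
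- For each $i$, a collector at height $\tau a_0$ in leg $i$, in the cell of one node $(Q,i)$ of generation zero.

Join each central node to its $p$ nodes $(Q,i)$ with flux $1$. Join $(Q,i)$ to the node of its parent, or to the collector if $j=0$, with flux $\nu^{J-j}=a_j^{n-1}$. Join the collector to the terminals in $A_-$ with their terminal fluxes. Those terminals now become ordinary nodes.

Each connection is a chain of wires with equally spaced heights, following a bounded walk through inner cells. The $(i,j)$-paths provide these walks. By (P), we can insert bounded detours so that every inner cell contains a node. A cell $x$ is visited boundedly often, with flux comparable to $a(x)^{n-1}$. Apart from central nodes, the heights of these visits are comparable to $a(x)$.

Choose a large bounded $C_1$. If $x$ meets $Z$, let $I_x$ be the $C_1$-neighbourhood of $o$. Any other inner cell has a single colour $i$, and we put
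$$I_x=[a(x)/C_1,\ \min\{C_1a(x),t_0\}]$$
in leg $i$. For $x\in A_-$, take the convex hull of this interval and the interval from Lemma 5.1. Then (N1) and (N2) hold.

To verify (N3) for an inner cell $x$, start at one of its nodes and follow wires in both directions. Heights change by a factor $\tau$ in each generation.

Going up, after boundedly many wires we either pass height $2C_1a(x)$ or reach the former terminal of some $y\in A_-$. In the second case, continue along the path $\gamma_y$ of Lemma 5.1. If $x\in A_-$, start at its own former terminal.

Going down, after boundedly many wires we either fall below $a(x)/(2C_1)$ or reach a central node. If $x$ meets $Z$, always continue to a central node. From a central node, continue up the other legs past height $2C_1a(x)$.

All fluxes encountered are comparable to $a(x)^{n-1}$. This proves (N3).

For every large $J$ we now have a $C$-network with $\Phi=\nu_0\nu^J$, where $C$ depends only on $M_0$ and $p$. Apply Proposition 4.2 with $s_1=\nu s_0$. The intervals $[s_0\Phi,s_1\Phi]$ cover all large integers. ∎

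## 7. Proof of Theorem B

Let $\kappa_i$ be the infimum of $\int_M|\nabla\psi|^n$ over smooth functions equal to $1$ near $\Sigma_i$ and to $0$ near the rest of $\partial M$.

Let $f$ be a $K$-cobordism map of degree $d$. Martio's capacity inequality [Ma; R2, Chapter II] gives
$$d\,\operatorname{cap}_n\Big(B_i,\bigcup_{j\ne i}B_j\Big)\le K^{n-1}\kappa_i .$$
Its proof averages $\psi$ over the fibres of $f$ and applies unchanged on manifolds.

Two disjoint round balls of spherical diameter at least $\sigma$ have capacity at least $c(\log(C/\sigma))^{1-n}$. Hence, for $j\ne i$,
$$\min\{\operatorname{diam}B_i,\operatorname{diam}B_j\}\le C\exp\big(-cK^{-1}(d/\kappa_i)^{1/(n-1)}\big).\tag{2}$$
This proves (a).

For (b), start with $\mathbb S^{n-1}\times(\mathbb R/3\ell\mathbb Z)$. Remove balls of radius $1/2$ centred at levels $\ell$ and $2\ell$, with boundaries $\Sigma_1,\Sigma_2$. Remove $p-2$ fixed disjoint balls from $\mathbb S^{n-1}\times(-1,1)$, with boundaries $\Sigma_3,\dots,\Sigma_p$. Call the result $M_\ell$. Piecewise linear functions of the circle coordinate give $\kappa_1,\kappa_2\le C\ell^{1-n}$.

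Suppose that $f$ is a $K$-cobordism map of degree $d$ on $M_\ell$ with $K^n\le\varepsilon\ell^{n-1}$, where $\varepsilon=\varepsilon(n,p)$ is small. After a Möbius transformation, $B_1,B_2,B_3$ contain in their interiors three fixed points $y_1,y_2,y_3$ at mutual distance $2\pi/3$.

Every pair of indices from $\{1,2,3\}$ contains $1$ or $2$. So by (2), two of these three balls, say $B_i$ and $B_j$, have diameter at most $Ce^{-H}$, where
$$H=c\,\ell\,d^{1/(n-1)}/K.$$
This number is large when $\varepsilon$ is small.

There is a logarithmic cutoff $\varphi$, equal to $1$ on $B_i$ and to $0$ outside $B(y_i,\frac12)$, with $n$-energy at most $CH^{1-n}$. The function $w=\varphi\circ f$ equals $1$ on $\Sigma_i$, and
$$\int_{M_\ell}|\nabla w|^n\le CKdH^{1-n}\le CK^n\ell^{1-n}\le C\varepsilon .$$

Consider the part of $M_\ell$ within three units of the level of $\Sigma_i$. Its geometry is independent of $\ell$, so the Poincaré inequality shows that $1-w$ has small $W^{1,n}$-norm there. By Fubini's theorem and the embedding $W^{1,n}(\mathbb S^{n-1})\subset C^0$, there is a full cross-section on each side of the holes at this level on which $w>0$. These cross-sections map into $B(y_i,\frac12)$. The same holds for $j$.

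Choose one such cross-section for each of $i,j$, so that the two bound a cylinder $Q\subset\operatorname{int}M_\ell$. Put
$$\Omega=\mathbb S^n\setminus\big(\overline B(y_i,\tfrac12)\cup\overline B(y_j,\tfrac12)\big).$$
The connected set $f(Q)$ meets both removed balls, so it meets $\Omega$. The set $f(Q)\cap\Omega$ is closed in $\Omega$. It is also open, because $f$ is open and $f(\partial Q)$ misses $\Omega$.

Thus $f(Q)\supset\Omega$. But $\Omega$ contains the third point $y_k$, which $f$ omits. This contradiction shows that $K^n>\varepsilon\ell^{n-1}$. ∎
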